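\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bL}{\mathbf L}
\newcommand{\cl}{\mathsf c}
\newcommand{\uE}{\underline E}
\newcommand{\hM}{\widehat M}
\newcommand{\hF}{\widehat F}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{assF}{Assumption F}
\newtheorem*{assN}{Assumption N}
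\numberwithin{equation}{section}

\begin{document}
\title{Homotopy Invariance of Higher Signatures of $S^1$-Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lott conjectured that the higher signatures of the quotient of an $S^1$-action are $S^1$-homotopy invariants. We give a five-dimensional counterexample. Assuming a form of the Novikov Conjecture for the group involved, we then prove the conjecture for all actions, once certain explicit terms are removed. These terms are absent for semifree actions and for torsion-free groups. For a torsion-free group, Lott's conjecture is equivalent to Novikov's.
\end{abstract}
\maketitle

\section{Introduction}

The signature of a closed oriented manifold is a homotopy invariant, and the Novikov Conjecture predicts the same for its higher signatures. Lott \cite{L} studied the corresponding questions for the quotient of a closed oriented manifold $M$ by an effective smooth $S^1$-action. He proved that the signature of $S^1\backslash M$ is an oriented $S^1$-homotopy invariant, and expressed it as a curvature integral plus the eta-invariant of $M^{S^1}$. He then defined higher signatures
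\begin{equation}\label{lott}
\sigma_\tau(M)=\sum_{\cO}\frac1{m_\cO}\int_\cO L(\cO)\wedge\omega_\tau+\sum_F\eta_\tau(F).
\end{equation}
Here $\tau$ is a cocycle on a quotient $\Gamma$ of $\pi_1(M)$ in which the orbits are trivial. The first sum is over the sectors of the orbifold $S^1\backslash(M-M^{S^1})$. The second is over the components of $M^{S^1}$, and $\eta_\tau$ is a higher eta-invariant. To define the latter, Lott makes the following assumption. Let $\Gamma_F$ be the image of $\pi_1(F)$ in $\Gamma$.

\begin{assF}
Each $\Gamma_F$ is virtually nilpotent or Gromov-hyperbolic, and the unreduced cohomology $H^p(F;C^*_r\Gamma_F)$ vanishes when $|2p-\dim F|\le1$.
\end{assF}

He showed that $\sigma_\tau(M)$ is an invariant of the smooth action \cite[Theorem 3 and Subsection 3.6]{L}, and conjectured that it is an oriented $S^1$-homotopy invariant \cite[Conjecture 1]{L}.

The closest result is due to Leichtnam, Lott and Piazza \cite{LLP}. It covers semifree actions with fixed-point-set of codimension two, for which the quotient is a manifold-with-boundary. It requires the cohomology classes of $\Gamma$ to extend to a smooth subalgebra of $C^*_r\Gamma$. For more singular spaces, Albin, Leichtnam, Mazzeo and Piazza \cite{ALMP1,ALMP2} proved invariance of signature classes under \emph{stratified} homotopy equivalences. An $S^1$-homotopy equivalence need not induce such a map, since it can send free orbits to fixed points.

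We first show that the conjecture needs a correction.

\begin{theorem}\label{counter}
There are two $5$-dimensional lens spaces $M$ and $M'$, with effective $S^1$-actions satisfying Assumption F for $\Gamma=\Z/7$, which are oriented $S^1$-homotopy equivalent and have $\sigma_1(M)-\sigma_1(M')=8/7$.
\end{theorem}

The $S^1$-action lifts to the $\Gamma$-cover $\tM$ of $M$. A sector $\cO$ comes from a component of $M^g$ for some $g\in S^1$. We call $\cO$ \emph{exceptional} if $g$ acts nontrivially on the fibers of $\tM$ over this component. Let $\sigma^0_\tau(M)$ be the expression \eqref{lott} with the exceptional sectors left out.

Any positive result contains the Novikov Conjecture for $\Gamma$, so some hypothesis on $\Gamma$ is needed. Throughout, we tensor all $L$-groups with $\Q$. Consider the assembly map for proper actions, and the projection to the summand of the trivial subgroup (see Subsection \ref{assembly}):
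\[
\alpha:H^\Gamma_n(\uE\Gamma;\bL)\to L_n(\Q\Gamma),\qquad
\ell:H^\Gamma_n(\uE\Gamma;\bL)\to\bigoplus_{j\in\Z}H_{n+4j}(\Gamma;\Q).
\]

\begin{assN}
The map $\ell$ vanishes on the kernel of $\alpha$.
\end{assN}

For torsion-free $\Gamma$ this is the Novikov Conjecture \cite[\S24]{R}. It holds whenever the $L$-theoretic Farrell--Jones map or the real Baum--Connes map is rationally injective \cite{LR,LN}. By Lemma \ref{pairing} below, it also holds under the smooth subalgebra hypothesis of \cite{LLP}.

\begin{theorem}\label{main}
Let $f:M'\to M$ be an orientation-preserving $S^1$-homotopy equivalence between closed oriented manifolds with effective $S^1$-actions. If $M$ satisfies Assumption F and $\Gamma$ satisfies Assumption N, then
\[
\sigma^0_\tau(M')=\sigma^0_\tau(M)
\]
for every $\tau$ for which \eqref{lott} is defined.
\end{theorem}

There is no restriction on the isotropy groups or on the codimension of the fixed-point-set. Thus, under Assumption N, the exceptional sectors account for the whole failure of the conjecture.

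\begin{corollary}\label{cor}
1. Under Assumption N, Lott's conjecture holds as stated whenever $\Gamma$ acts freely on $S^1\backslash\tM$. In particular, it holds for all semifree actions.

2. For a finitely generated torsion-free group $\Gamma$, Lott's conjecture is equivalent to the Novikov Conjecture.
\end{corollary}

When the quotient is a Witt space, Assumption F is not needed.

\begin{theorem}\label{witt}
Suppose that every component of $M^{S^1}$ has codimension divisible by four. Let $\nu:S^1\backslash M\to B\Gamma$ be a map, where $\Gamma$ is any group satisfying the Novikov Conjecture. Then the image under $\nu_*$ of the Goresky--MacPherson $L$-class is an oriented $S^1$-homotopy invariant.
\end{theorem}

In Section \ref{higher} we recall the definitions and prove Theorem \ref{counter}. In Section \ref{pairs} we make $S^1\backslash M$ into an algebraic Poincar\'e pair, in a way which is natural for equivariant homotopy equivalences. We do this by truncating the Borel cochains along $M^{S^1}$. The idea of recovering the intersection cohomology of a quotient from truncated equivariant cohomology comes from Kiem's work on algebraic quotients \cite{Ki}. In Section \ref{invariance} we cap off the boundary of the pair and prove Theorems \ref{main} and \ref{witt}. Appendix \ref{app} identifies the analytic and algebraic signatures of the cap.

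\section{Equivariant Higher Signatures}\label{higher}

\subsection{The Local Terms}

Put $X=S^1\backslash M$, $n=\dim X$ and $\hM=S^1\backslash\tM$. Our $\Gamma$ is the group $\widehat\Gamma$ of \cite{L}. It acts properly on $\hM$, with quotient $X$. Given $f:M'\to M$, which we may take to be smooth, we always give $M'$ the pulled back cover.

Let $F$ be a component of $M^{S^1}$, of codimension $2c_F$. Give its normal bundle the complex structure in which all weights are positive, and let $w_F$ be the product of the weights. The link of $F$ in $X$ is a weighted projective space. Its rational cohomology is $\Q[u]/(u^{c_F})$, where $u$ comes from $BS^1$, and $u^{c_F-1}$ integrates to $w_F^{-1}$. We call $F$ \emph{Witt} if $c_F$ is even. As in \cite{L}, we orient $F$ so that the boundary of its tubular neighborhood in $X$ is oriented as a bundle over $F$ with complex fibers.

A sector is a pair $\cO=(g,S^1\backslash(M^g_i-M^{S^1}))$, where $g\in S^1$ and $M^g_i$ is a component of $M^g$ not contained in $M^{S^1}$. The number $m_\cO$ is the order of the generic isotropy group on $M_i^g$, and $L(\cO)$ is the Atiyah--Singer form of $g$, as in \cite{Ka}. The isotropy group of a point of $M$ acts on the fiber of $\tM$ through a homomorphism to $\Gamma$. Its image is the stabilizer of the corresponding point of $\hM$. Since $S^1$ is connected, $\Gamma$ acts freely near the preimage of $M^{S^1}$. Hence exceptional sectors are closed orbifolds. There are none exactly when $\Gamma$ acts freely on $\hM$.

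Call a basic form on $M$ \emph{admissible} if, near $M^{S^1}$, it is pulled back from $M^{S^1}$. Given an invariant metric and a closed admissible form $\omega$, put
\[
I(M,\omega)=\sum_\cO\frac1{m_\cO}\int_\cO L(\cO)\wedge\omega .
\]
Let $I^0(M,\omega)$ be the sum over the nonexceptional sectors.

We use two results of \cite{L}. First, suppose that $4\mid n$, and let $X_0$ be the complement in $X$ of an open tubular neighborhood of $M^{S^1}$. Then \cite[Subsections 2.3 and 2.5]{L}
\begin{equation}\label{sigformula}
\sign(X_0)=I(M,1)+\sum_{F\text{ non-Witt}}\eta(F).
\end{equation}
The Witt components have dimension $1$ modulo $4$, so their eta-invariants vanish. Second, given a path of invariant metrics and a closed admissible form $\omega$ on $[0,1]\times M$,
\begin{equation}\label{variation}
I(M,\omega)\big|_1-I(M,\omega)\big|_0=-\sum_{F\text{ non-Witt}}\int_{[0,1]\times F}L\wedge\omega .
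\end{equation}
This is the Stokes calculation of \cite[Subsections 3.5 and 3.6]{L}, in which each $F$ is weighted by the signature of its link. It is written there for $\omega_\tau$, but uses only that the form is closed and admissible. Since exceptional sectors are closed, \eqref{variation} also holds for $I^0$.

Let $\tau$ be a skew real $k$-cocycle on $\Gamma$, with $k\equiv n \pmod 4$. Let $H$ be an admissible cutoff function on $\hM$, so that $H$ has compact support and $\sum_\gamma\gamma^*H=1$. Then $\omega_\tau$ is the closed admissible form which lifts to
\[
\sum\tau(\gamma_1,\dots,\gamma_k,e)\,\gamma_1^*dH\wedge\dots\wedge\gamma_k^*dH .
\]
This construction identifies $H^k(\Gamma;\R)$ with $H^k(\Gamma\backslash\uE\Gamma;\R)$. Over each $F$, we take $H$ to be supported on one component of the preimage of $F$. That component is a $\Gamma_F$-cover of $F$.

\subsection{The Higher Eta-Invariant}\label{eta}

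Let $\pi$ be virtually nilpotent or hyperbolic, and let $\mathfrak B\subset C^*_r\pi$ be the usual smooth subalgebra of rapidly decreasing functions. Let $\tau$ be a $k$-cocycle whose cyclic cocycle $Z_\tau$ extends to $\mathfrak B$. In \eqref{lott}, this is required of the restriction of $\tau$ to each $\pi=\Gamma_F$.

Manifolds in this subsection are oriented and Riemannian, and come with a $\pi$-cover and a cutoff function. The de Rham complex $\Omega$ has values in the canonical flat $C^*_r\pi$-bundle. The cutoff function defines a connection $\nabla$ in the $\mathfrak B$-direction. An operator is \emph{smoothing} if it has a smooth kernel over $\mathfrak B$.

On the $p$-forms of a $v$-dimensional manifold, put
\[
D=d+d^*,\qquad\Delta=D^2,\qquad\varepsilon=(-1)^p,\qquad S=i^{p(p-1)+[v/2]}* .
\]
Then $S$ is a self-adjoint involution and $SdS=-d^*$. Call a self-adjoint operator $Q$ \emph{odd} if it anticommutes with $S$ and, when $v$ is odd, also with $\varepsilon$. An odd Fredholm operator has an index in $K_v(C^*_r\pi)$. For $v$ even we use the grading $S$, and for $v$ odd we take the class of $iQS$ on even forms. We write $\langle\,\cdot\,,\tau\rangle$ for the pairing of $K_k(C^*_r\pi)$ with $Z_\tau$. We normalize it so that the index theorem \cite{CM,L1} for a closed manifold $A$, with $\dim A\equiv k\pmod 2$, reads
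\begin{equation}\label{closed}
\langle\Ind D_A,\tau\rangle=\int_AL\wedge\omega_\tau .
\end{equation}

Let $Y$ be closed, of dimension $v-1$. On $\R\times Y$ we have $D=\cl\,\partial_x+D_Y$, where $\cl=dx\wedge{}-i_{\partial_x}$. Let $Q$ be an odd operator on $\Omega(Y)\oplus dx\wedge\Omega(Y)$ which anticommutes with $\cl$. Let $Q^\flat$ be the restriction of $\cl^{-1}Q$ to $\{S=1\}$ if $v$ is even, and to $\{\varepsilon=1\}$, graded by $\cl S$, if $v$ is odd. Thus $D_Y^\flat$ is the tangential signature operator.

Suppose that $Q$ is smoothing and $D_Y+Q$ is invertible. Let $\epsilon(s)$ be $0$ for small $s$ and $1$ for large $s$. The eta-form is
\[
\int_0^\infty\mathrm{TR}_s\Big(\frac{d\mathbb A_s}{ds}\,e^{-\mathbb A_s^2}\Big)ds,\qquad
\mathbb A_s=s(D_Y+\epsilon(s)Q)^\flat+\nabla ,
\]
with an extra Clifford variable in the ungraded case. Let $\eta_\tau(Y,Q)$ be its normalized pairing with $Z_\tau$. By transgression, this number is constant along smooth paths of such operators $Q$ \cite[Subsection 3.2]{L}.

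Suppose that $Y=\partial V$, with product data near the boundary, and that $v\equiv k\pmod2$. Attach a half-cylinder to $V$, and let $\chi(x)$ be a function supported on the end which equals $1$ near infinity. For any bounded $Q$ with $D_Y+Q$ invertible, $D+\chi Q$ is Fredholm. Call its index $\Ind(V,Q)$. For smoothing $Q$, the higher Atiyah--Patodi--Singer theorem says that
\begin{equation}\label{aps}
\langle\Ind(V,Q),\tau\rangle=\int_VL\wedge\omega_\tau-\eta_\tau(Y,Q).
\end{equation}
It is due to Leichtnam and Piazza. We use the version in \cite[Theorem 9.4 and its odd counterpart]{W2}.

\begin{definition}
A Lagrangian projection on $Y$ is an orthogonal projection $P$ on $L^2\Omega(Y)$ with the following properties.
\begin{enumerate}
\item It preserves degrees and commutes with $d$, and $Pe^{-\delta\Delta}$ is smoothing for $\delta>0$.
\item It is orthogonal to $P^\vee=SPS$.
\item The Laplacian is invertible on the image of $1-P-P^\vee$.
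\end{enumerate}
\end{definition}

Extend $P$ to the cylinder so that it commutes with $dx\wedge$. Using the operator $S$ of the cylinder, put
\[
T=P-P^\vee,\qquad R=i[P,S]=iTS,\qquad R_\delta=Re^{-\delta\Delta_Y}.
\]
Then $R$ is odd, it anticommutes with $\cl$ and $D_Y$, and $R^2=P+P^\vee$. Hence $D_Y+R_\delta$ is invertible for all $\delta\ge0$. These are symmetric perturbations of the type introduced by Leichtnam--Piazza \cite{LP} and Wahl \cite{W1}.

\medskip\noindent
{\bf Example 1 :} Suppose that $H^p(F;C^*_r\pi)=0$ when $|2p-\dim F|\le1$, and put $q=[\dim F/2]$. Let $P$ be $1$ in degrees below $q$, $dd^*\Delta^{-1}$ in degree $q$, and $0$ in higher degrees. This is a Lagrangian projection, since the Laplacian in the middle degrees is invertible over $\mathfrak B$ \cite[Subsection 3.2]{L}. Its image $P\Omega(F)$ is the canonical truncation of $\Omega(F)$ at degree $q$.

\medskip\noindent
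{\bf Example 2 :} Let $A$ and $B$ be closed, with $\dim B=4j>0$ and $\sign(B)=0$. Choose a Lagrangian subspace $\Lambda\subset H^{2j}(B;\Q)$. Give $A\times B$ a product metric, and pull back the cover and the cutoff function from $A$. We call $A\times B$ a \emph{null product}. Take $P=1\otimes p$, where $p$ projects the scalar forms on $B$ onto $\Omega^{<2j}\oplus d\Omega^{2j-1}\oplus\Lambda_\C$, and $\Lambda_\C$ is realized by harmonic forms.

\begin{lemma}\label{vanish}
If $P+P^\vee=1$ and $P$ commutes with $\nabla$, then $\eta_\tau(Y,R_\delta)=0$. In particular, this holds for null products.
\end{lemma}
\begin{proof}
If $v$ is even, the parallel unitary $\cl\varepsilon T$ commutes with $S$ and anticommutes with $D_Y^\flat$ and $R_\delta^\flat$. If $v$ is odd, let $\varepsilon_Y$ be the parity of the degree along $Y$. The parallel unitary $\varepsilon_YT$ commutes with $\varepsilon$, and anticommutes with $D_Y^\flat$, $R_\delta^\flat$ and the grading $\cl S$. In either case, conjugation changes the sign of the integrand of the eta-form.
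\end{proof}

\begin{proposition}\label{same}
In Example 1, Lott's invariant $\eta_\tau(F)$ equals $\eta_\tau(F,R_\delta)$ for small $\delta>0$.
\end{proposition}
\begin{proof}
We recall the definition in \cite[Subsection 3.2]{L}. One adds to $\Omega(F)$ a finitely generated regular Hermitian complex $\widehat W$, with a self-dual connection. This complex is the direct sum of its parts $\widehat W_<$ and $\widehat W_>$ below and above the middle degree. One then adds to the differential a chain map from $\widehat W_<$ to the forms of degree less than $q$, along with its dual, so that the total complex becomes acyclic. Let $D_0$ be the uncoupled operator on $\Omega(F)\oplus\widehat W$, and let $D_0+Q$ be the coupled one. Then $\eta_\tau(F)$ is the eta-invariant of the smoothing perturbation $Q$.

Extend $P$ by the projection onto $\widehat W_<$. It commutes with $Q$, and $Q$ vanishes on the image of $1-P-P^\vee$. Therefore
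\[
(D_0+(1-t)Q+tR)^2=(D_0+(1-t)Q)^2+t^2(P+P^\vee)
\]
is invertible for $t\in[0,1]$. As $\delta\to0$, the norm of $(R-R_\delta)(1+D_0^2)^{-1/2}$ tends to zero. So for small $\delta$, the operators $D_0+(1-t)Q+tR_\delta$ are also invertible, and we may replace $Q$ by $R_\delta$. The two summands are now uncoupled. The contribution of $\widehat W$ vanishes by the proof of Lemma \ref{vanish}.
\end{proof}

A related comparison is sketched in \cite[Appendix]{LLP}.

\subsection{A Counterexample}

\begin{proof}[Proof of Theorem \ref{counter}]
Put $\zeta=e^{2\pi i/7}$. Let $M_{a,b}$ be the quotient of the round sphere $S^5\subset\C^3$ by the group generated by $\mathrm{diag}(\zeta^a,\zeta^b,\zeta)$, and let $S^1$ rotate the third coordinate. We take $M=M_{2,4}$ and $M'=M_{1,1}$. In each case the action is effective, and the fixed-point-set is a $3$-dimensional lens space with $\Gamma_F=\Gamma=\Z/7$. Assumption F holds because $H^1(S^3)=H^2(S^3)=0$.

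After normalization, $(z_1,z_2)\mapsto(z_1^2,z_2^4)$ is a $\Z/7$-map of degree $8$ between the two $3$-spheres. Modifying it on a free orbit of small balls gives a $\Z/7$-map of degree one. As the actions are free, this map is a $\Z/7$-homotopy equivalence. Its join with the identity of $S^1$ descends to an orientation-preserving $S^1$-homotopy equivalence $M'\to M$.

Take $\tau=1$. In both cases $\hM$ is a round hemisphere, so the main sectors contribute equally. The term $\eta_1(F)$ is one seventh of the corresponding invariant of the round $S^3$, so it too is the same in both cases. The remaining sectors are exceptional. They come from the six nontrivial elements which fix the circle $z_1=z_2=0$, and they contribute
\[
-\frac17\sum_{j=1}^6\cot\frac{\pi ja}7\cot\frac{\pi jb}7 .
\]
This is $-2/7$ for $(a,b)=(2,4)$ and $-10/7$ for $(a,b)=(1,1)$.
\end{proof}

\section{$L$-Theory of $S^1$-Quotients}\label{pairs}

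\subsection{Assembly}\label{assembly}

We use Ranicki's Poincar\'e complexes and pairs \cite{R}, written cohomologically. Two pairs with opposite boundaries have a union, which is a Poincar\'e complex. For pairs with a common boundary,
\begin{equation}\label{glue}
[\cP_1\cup-\cP_3]=[\cP_1\cup-\cP_2]+[\cP_2\cup-\cP_3],\qquad[\cP_1\cup-\cP_1]=0 .
\end{equation}
Shifting degrees by two gives the $4$-periodicity of the $L$-groups. Since we have tensored with $\Q$, multiplying a form by a positive rational number does not change its class.

Woolf \cite{Wo} identified the Witt groups of constructible sheaves on a polyhedron with its $L$-homology. The same argument applies to a polyhedron $Y$ with a proper cocompact $\Gamma$-action. Take the $L$-spectrum of the equivariant PL-constructible complexes of $\Q$-sheaves on $Y$, with Verdier duality. Direct image makes this a functor of $Y$. The quotient by the complexes supported on a subpolyhedron depends only on its complement, so the localization sequence \cite{Bal} gives excision. Product with an interval gives homotopy invariance. The value on $\Gamma/H$ is $\bL(\Q H)$. Finally, taking compactly-supported sections is a natural duality-preserving functor to perfect $\Q\Gamma$-complexes, which on orbits is induction. By the characterization of assembly maps in \cite{DL}, a self-dual complex $\cZ$ thus has a class $[\cZ]\in H_n^\Gamma(Y;\bL)$, and $\alpha[\cZ]$ is the class of its compactly-supported sections. We also write $\alpha$ for this operation on pairs.

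L\"uck's Chern character \cite{Lu,LR} is an isomorphism of homology theories, compatible with induction,
\begin{equation}\label{chern}
H^\Gamma_n(Y;\bL)\cong\bigoplus_{p+q=n}\ \bigoplus_{(C)}H_p(Z_C\backslash Y^C;\Q)\otimes_{N_C}\theta_CL_q(\Q C).
\end{equation}
Here $C$ runs over the finite cyclic subgroups up to conjugacy, $Z_C$ and $N_C$ are its centralizer and normalizer, and $\theta_CL_q(\Q C)$ consists of the classes which restrict to zero on all proper subgroups. The summand of $C$ is spanned by classes $[A]\otimes\rho$, where $A$ is a closed stably framed manifold with a $Z_C$-cover. The assembly of such a class is the image, under $Z_C\times C\to\Gamma$, of the product of the symmetric signature of $A$ with $\rho$.

Projection to the summand $C=\{e\}$, followed by the signature on $L_q(\Q)$, defines
\[
\ell:H^\Gamma_n(Y;\bL)\to\bigoplus_jH_{n+4j}(\Gamma\backslash Y;\Q).
\]
Let $\Sig:L_n(\Q\Gamma)\to K_n(C^*_r\Gamma)\otimes\Q$ be Mishchenko's signature map. It is $4$-periodic, and is recalled in Appendix \ref{app}.

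\begin{lemma}\label{pairing}
Let $\tau$ be a $k$-cocycle on a group $\Gamma$ such that $Z_\tau$ extends to a smooth subalgebra of $C^*_r\Gamma$. If $n\equiv k\pmod2$ and $x\in H^\Gamma_n(\uE\Gamma;\bL)$, then
\[
\langle\Sig\alpha(x),\tau\rangle=\langle\ell(x),\tau\rangle .
\]
\end{lemma}
\begin{proof}
We may take $x=[A]\otimes\rho$. If $C$ is trivial, the claim is \eqref{closed}. Otherwise the right-hand-side is zero. Over $\C$, write $\rho=\sum n_\psi[e_\psi]$, where $e_\psi$ is the idempotent of the character $\psi$ of $C$. Then $\sum n_\psi=0$. Up to an overall sign, the left-hand-side is $\sum n_\psi\langle\Ind D_A,\phi_\psi\rangle$, where $\phi_\psi$ is the pullback of $Z_\tau$ under the endomorphism $a\mapsto e_\psi a$ of $\C Z_C$. By the local index formula \cite{L1}, this pairing only involves the values $\phi_\psi(g_0,\dots,g_k)$ with $g_0\cdots g_k=e$. As $Z_\tau$ is supported on tuples with product $e$, these values are
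\[
|C|^{-k-1}\sum_{z_i\in C,\ z_0\cdots z_k=e}Z_\tau(z_0g_0,\dots,z_kg_k).
\]
They do not depend on $\psi$, so the sum vanishes.
\end{proof}

In particular, for any $\Gamma$, the number $\langle\ell(x),1\rangle$ is the $L^2$-signature of $\alpha(x)$.

\subsection{The Poincar\'e Pair of an Action}

Let $\hF\subset\hM$ be the preimage of $M^{S^1}$, and let $j$ be the inclusion of its complement. We regard $c=c_F$ as a locally constant function on $\hF$. Let $q:\tM\times_{S^1}S^\infty\to\hM$ be the projection, and fix a rational Sullivan $2$-form on $BS^1$ representing $u$.

Let $a\ge-1$ be an invariant locally constant integer function on $\hF$. For $U\subset\hM$ open, consider the tuples $(\beta,\beta_0,\dots,\beta_a)$ such that $\beta$ is a Sullivan form on $q^{-1}(U)$, each $\beta_i$ is a Sullivan form on $U\cap\hF$, and
\[
\beta\big|_{(U\cap\hF)\times BS^1}=\sum_{i=0}^a\beta_iu^i .
\]
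Let $\cA_a$ be the associated complex of sheaves. There are graded-commutative products $\cA_a\otimes\cA_b\to\cA_{a+b}$ whenever $a+b\ge-1$. The slice theorem gives
\begin{equation}\label{filtration}
\cA_{-1}\simeq j_!\Q,\qquad\cA_a/\cA_{a-1}\simeq\Q_{\hF}\cdot u^a\quad(a\ge0).
\end{equation}
From the cohomology of the links, if $a\le c-1$ then $\cA_a$ is the truncation of $Rj_*\Q$ at degree $2a$ along $\hF$.

As $\dim F=n+1-2c$, the compactly-supported cohomology of $\cA_{c-2}/\cA_{-1}$ vanishes above degree $n-3$. Hence integration defines a trace
\[
t:H^n_c(\hM;\cA_{c-2})\cong H^n_c(\hM-\hF;\Q)\to\Q .
\]
Equivalently, $t$ is a map from $\cA_{c-2}[n]$ to the dualizing complex. For $-1\le a\le c-1$, the resulting pairing of $\cA_a$ with $\cA_{c-2-a}$ is perfect. Indeed, these are the Deligne sheaves of complementary perversities, and the pairing extends Poincar\'e duality on the rational homology manifold $\hM-\hF$ \cite{GM}. Where $c=1$, this is Lefschetz duality.

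Put $r=[(c-1)/2]$ and $\cB=\cA_r/\cA_{c-2-r}$. Then $\cB$ is zero over the Witt components, and is $\Q_{\hF}\cdot u^r$ over the others. The product sends the kernel of $\Sym^2\cA_r\to\Sym^2\cB$ to $\cA_{c-2}$. Composing with $t$ makes
\[
\cP(M)=(\cA_r\to\cB)
\]
an $n$-dimensional symmetric pair of sheaves. It is a Poincar\'e pair by the preceding paragraph.

The form on its boundary is the product, followed by the composite
\begin{equation}\label{boundary}
H_c^{n-1}(\hM;\cA_{c-1}/\cA_{c-2})\to H^n_c(\hM;\cA_{c-2})\xrightarrow{\ t\ }\Q .
\end{equation}
Since $\cA_{c-1}\simeq Rj_*\Q$, this composite integrates $\beta u^{c-1}$ over the preimage of $\partial X_0$. Over a component $F$, the result is $-w_F^{-1}\int\beta$. Thus the boundary of $\cP(M)$ is the sum, over the non-Witt components, of the Poincar\'e complexes of $-F$, shifted by $c_F-1$ and scaled by $w_F^{-1}$.

\begin{proposition}\label{natural}
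Let $f:M'\to M$ be an orientation-preserving $S^1$-homotopy equivalence. It restricts to orientation-preserving homotopy equivalences $F'\to F$ of fixed components, with $c_{F'}=c_F$ and $w_{F'}=w_F$. It induces an equivalence $\alpha\cP(M)\to\alpha\cP(M')$ of Poincar\'e pairs over $\Q\Gamma$, given on the boundary by these restrictions.
\end{proposition}
\begin{proof}
The restrictions are homotopy equivalences of closed manifolds, so $c_{F'}=c_F$. The lift of $f$ induces a map of Borel constructions over $BS^1$. Pullback therefore maps $\cA_a$ to the direct image of $\cA'_a$, compatibly with products and inclusions. This only uses that $f$ sends fixed points to fixed points.

The map $(\hM',\hF')\to(\hM,\hF)$ is a proper homotopy equivalence of pairs. By \eqref{filtration} and the five lemma, pullback is an isomorphism on $H^*_c(\,\cdot\,;\cA_a)$ for every $a$. It preserves $t$, because $f$ has degree one and the Gysin isomorphism $H_c^{n+1}(\tM,\hF)\cong H^n_c(\hM,\hF)$ is natural. This gives the equivalence of pairs.

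Pullback also preserves \eqref{boundary}. So for every component, $\deg(f|_{F'})\,w_{F'}^{-1}=w_F^{-1}$. As the degree is $\pm1$, it equals $1$ and $w_{F'}=w_F$.
\end{proof}

\subsection{Capping Off the Fixed-Point-Set}

\begin{definition}
An $n$-dimensional cycle $(N,V)$ consists of the following data.
\begin{enumerate}
\item A closed oriented $(n+1)$-manifold $N$ with an $S^1$-action which is effective on each component, and a $\Gamma$-cover to which the action lifts.
\item A finite union $V=\coprod V_{c,w}$ of compact oriented manifolds with $\Gamma$-covers, where $c$ is odd and $\dim V_{c,w}=n-2(c-1)$.
\item An identification, respecting orientations and covers, of $\partial V_{c,w}$ with the disjoint union of some null products and of all components $F\subset N^{S^1}$ with $(c_F,w_F)=(c,w)$.
\end{enumerate}
\end{definition}

Let $\overline V$ be obtained from $V$ by collapsing each null product $A\times B$ onto $A$. The map $H^{<2j}(B;\Q)\oplus\Lambda\to C^*(B;\Q)$ is a Poincar\'e pair, whose structure is unique for degree reasons. Take its product with $A$, and glue this to the direct image of the pair $\Q_V\to\Q_{\partial V}$; compare \cite{Ban}. The result is a Poincar\'e pair $\cP(V)$ on the cover of $\overline V$, whose boundary consists of the fixed components.

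Shift $\cP(V_{c,w})$ by $c-1$, scale its form by $w^{-1}$, and glue it to $\cP(N)$. We obtain an equivariant self-dual complex $\cZ$, on a proper $\Gamma$-polyhedron with quotient $Z=(S^1\backslash N)\cup\overline V$.

An admissible form on $Z$ consists of an admissible form on $N$ and a form on $V$ which agree on the fixed components. We require the second form to be pulled back from $\partial V$ in a collar, and from $A$ on each $A\times B$. These forms compute $H^*(Z;\R)$. Metrics on $V$ will be products in a collar, and will agree with the metric of $N$ on the fixed components.

\begin{proposition}\label{local}
If $\omega$ is a closed admissible $k$-form on $Z$, with $k\equiv n\pmod4$, then
\begin{equation}\label{localformula}
\langle\ell[\cZ],[\omega]\rangle=I^0(N,\omega)+\int_VL\wedge\omega .
\end{equation}
\end{proposition}
\begin{proof}
We first take $\omega=1$, and distinguish three cases.

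\medskip\noindent
{\bf Case I.} There are no exceptional sectors.

Then $\Gamma$ acts freely, and the left-hand-side is the signature of the descent of $\cZ$ to $Z$. Apply Novikov additivity to $X_0$, to $V$, to the tubular neighborhoods of the fixed components, and to the pieces attached to the null products. For a tubular neighborhood $U$ of $F$, the map
\[
H^*(U;\cA_{c-2-r})=\bigoplus_{i\le c-2-r}H^*(F)u^i\longrightarrow H^*(\partial U)
\]
is injective by the Leray--Hirsch theorem. Hence the intersection form of this piece vanishes. The same holds for the piece attached to $A\times B$, as its cohomology injects into $H^*(A\times B)$. The signature is therefore $\sign(X_0)+\sign(V)$.

Now add \eqref{sigformula} to the Atiyah--Patodi--Singer formula for $V$ \cite{APS}. The terms $\eta(F)$ cancel, and $\eta(A\times B)=\eta(A)\sign(B)=0$. This gives \eqref{localformula}.

\medskip\noindent
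{\bf Case II.} $N^{S^1}$ and $V$ are empty.

By Lemma \ref{pairing}, the left-hand-side is the $L^2$-signature of the orbifold $\widehat N$. The $L^2$-index theorem for proper cocompact actions on orbifolds \cite{WW} expresses it as the integral of a cutoff function times Kawasaki's integrand over the sectors of $\widehat N$. These are the lifts of the nonexceptional sectors. The integral is thus $I^0(N,1)$.

\medskip\noindent
{\bf Case III.} The general case, with $\omega=1$.

Let $N_0$ be the complement in $N$ of a small open tubular neighborhood of $N^{S^1}$. The oriented bordism groups of fixed-point-free $S^1$-manifolds, with invariant maps to a given space, form a homology theory in that space. The map $B\Gamma\to\Gamma\backslash\uE\Gamma$ is a rational homology equivalence, so it is a rational isomorphism on these groups.

Now $S^1\backslash\partial N_0$ maps to $B\Gamma$, and $\partial N_0$ bounds $N_0$ over $\Gamma\backslash\uE\Gamma$. Hence $m\,\partial N_0=\partial N_1$ over $B\Gamma$, for some $m>0$ and some fixed-point-free $N_1$. We discard the closed components of $N_1$. The cycle $(N_1\cup m(N-N_0),mV)$ falls under Case I, and $(mN_0\cup-N_1,\emptyset)$ falls under Case II. By \eqref{glue}, their $L^2$-signatures add up to $m$ times that of $(N,V)$. By \eqref{variation}, we may take the metric to be a product near $\partial N_0$. Then the integrals add up in the same way.

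\medskip
We pass to general $\omega$ by the method of Thom. The right-hand-side of \eqref{localformula} depends only on $[\omega]$ and not on the metrics. Indeed, by Stokes' theorem the variation of $\int_VL\wedge\omega$ is $\int_{[0,1]\times\partial V}L\wedge\omega$. The terms from the fixed components cancel \eqref{variation}. Keeping the metric on each $B$ fixed, the other terms have the factor $\int_BL=0$.

Neither side changes if we multiply the cycle by a sphere with trivial action, and multiply $\omega$ by the unit volume form of the sphere. So we may assume that $k$ is odd. By Serre's theorem, $H^k(Z;\R)$ is then spanned by pullbacks of the generator under maps $g:Z\to S^k$. We may take $g$ to be smooth, with admissible coordinate functions.

The preimage of a regular value $p$ is a cycle $(N_p,V_p)$ of dimension $n-k$. Over a small disk around $p$, the cycle $(N,V)$ is the product of the disk with $(N_p,V_p)$. Since $\ell$ commutes with excision and suspension, the left-hand-side is $\langle\ell[\cZ_p],1\rangle$. Choose product metrics over the disk, and let $\omega$ be the pullback of a form of integral one supported in the disk. The right-hand-side becomes $I^0(N_p,1)+\int_{V_p}L$. These agree by Case III.
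\end{proof}

\section{$S^1$-Homotopy Invariance}\label{invariance}

\subsection{Eta-Invariants of Homotopy Equivalent Manifolds}\label{etadiff}

Let $\pi$ and $\tau$ be as in Subsection \ref{eta}. The Farrell--Jones Conjecture holds for $\pi$ \cite{BL,BFL}. Rationally, finite subgroups suffice in $L$-theory \cite{LR}, so
\begin{equation}\label{FJ}
\alpha:H^\pi_*(\uE\pi;\bL)\to L_*(\Q\pi)\quad\text{is an isomorphism.}
\end{equation}
In particular, $\pi$ satisfies the Novikov Conjecture. Let $F$ be as in Example 1, of dimension $v-1$, with $v\equiv k\pmod2$. Let $f:F'\to F$ be an orientation-preserving homotopy equivalence.

\begin{lemma}\label{bound}
For some $m>0$, there is a compact oriented manifold $V$ over $B\pi$ whose boundary is the disjoint union of $m(F'\sqcup-F)$ and some null products.
\end{lemma}
\begin{proof}
The module $\Omega^{SO}_*(B\pi)\otimes\Q$ is free over $\Omega_*^{SO}\otimes\Q$. It has a basis of stably framed manifolds $A_i\to B\pi$ whose fundamental classes form a basis of $H_*(\pi;\Q)$. So for some $m>0$,
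\[
m([F']-[F])+\sum_i[A_i\times B_i]=0
\]
with $4\mid\dim B_i$. The higher signatures of $F'$ and $F$ agree, so $\sum\sign(B_i)[A_i]=0$ in $H_*(\pi;\Q)$. Hence every $B_i$ has signature zero. Those of dimension zero bound, and can be dropped.
\end{proof}

The mapping cylinder of $f$ gives a Poincar\'e pair $\mathcal G$ over $\Q\pi$, whose boundary is that of $F'\sqcup-F$. By \eqref{FJ}, there is a unique $y\in H^\pi_v(\uE\pi;\bL)$ with
\begin{equation}\label{y}
\alpha(y)=[\alpha\cP(V)\cup-m\mathcal G].
\end{equation}

\begin{proposition}\label{difference}
We have
\[
m\big(\eta_\tau(F')-\eta_\tau(F)\big)=\int_VL\wedge\omega_\tau-\langle\ell(y),\tau\rangle .
\]
In particular, if $v\equiv k+2\pmod4$ then $\eta_\tau(F')=\eta_\tau(F)$.
\end{proposition}
\begin{proof}
Let $P$ be the Lagrangian projection on $\partial V$ given by Examples 1 and 2. By Proposition \ref{index}, $\Ind(V,R_\delta)$ is the signature of the union of $\Omega(V)$ with $P\Omega(\partial V)$. By the de Rham theorem, this union is
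\[
\alpha\cP(V)\cup-m(\mathcal T'\oplus-\mathcal T)
\]
over $C^*_r\pi$. Here $\mathcal T$ is the pair $P\Omega(F)\to\Omega(F)$, and $\mathcal T'$ is its analog for $F'$.

Pullback by $f$ preserves canonical truncations and integrals. It is therefore an equivalence of pairs $\mathcal T\to\mathcal T'$. By \eqref{glue}, we can replace $\mathcal T'\oplus-\mathcal T$ by $\mathcal G$, so $\Ind(V,R_\delta)=\Sig\alpha(y)$. The formula now follows from \eqref{aps}, Proposition \ref{same} and Lemmas \ref{vanish} and \ref{pairing}. If $v\equiv k+2\pmod 4$, both terms on the right vanish for degree reasons.
\end{proof}

\subsection{General $S^1$-Actions}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{natural}, Subsection \ref{etadiff} applies to each restriction $F'\to F$, with $\pi=\Gamma_F$. It gives a manifold $V_F$ and a class $y_F$, and we may use the same $m$ for all $F$. We have $\dim V_F=n-2(c_F-1)$ and $k\equiv n\pmod4$. Thus Proposition \ref{difference} gives
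\begin{equation}\label{wittpart}
\eta_\tau(F')=\eta_\tau(F)\qquad\text{if $F$ is Witt.}
\end{equation}

In the rest of the proof, $F$ runs over the non-Witt components. Put $N=m(M'\sqcup-M)$ and $V=\coprod V_F$, with the induced $\Gamma$-covers. As $(c_{F'},w_{F'})=(c_F,w_F)$, this is a cycle. Let $x\in H_n^\Gamma(\uE\Gamma;\bL)$ be the image of its class $[\cZ]$. By induction and periodicity, we regard each $y_F$ as an element of the same group.

Close up $\alpha\cP(M')\oplus-\alpha\cP(M)$ with the mapping cylinders of the maps $F'\to F$, shifted and scaled as before. By Proposition \ref{natural}, the result is equivalent to the double of $\alpha\cP(M)$, whose class is zero. From \eqref{glue} and \eqref{y}, we obtain
\begin{equation}\label{key}
\alpha(x)=\sum_F\alpha(y_F)\quad\text{in }L_n(\Q\Gamma).
\end{equation}
By Assumption N, $\langle\ell(x),\tau\rangle=\sum_F\langle\ell(y_F),\tau\rangle$.

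The cutoff functions of $N$ and $V$ agree on the fixed components, so $\omega_\tau$ is an admissible form on $Z$. Evaluate the left side of the last equation by Proposition \ref{local}, and the right side by Proposition \ref{difference}. The integrals over the $V_F$ cancel, leaving
\[
m\big(I^0(M',\omega_\tau)-I^0(M,\omega_\tau)\big)=-m\sum_F\big(\eta_\tau(F')-\eta_\tau(F)\big).
\]
Together with \eqref{wittpart}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\Gamma$ acts freely on $\hM$ then $\sigma_\tau=\sigma^0_\tau$, for both $M$ and $M'$. The stabilizers in $\Gamma$ are quotients of the component groups of the isotropy groups. They are trivial if the action is semifree or $\Gamma$ is torsion-free. This proves part 1 and one direction of part 2.

For the other direction, let $Y'\to Y$ be an oriented homotopy equivalence of closed connected manifolds over $B\Gamma$. Multiply by $\C P^2$ and take connected sums with copies of $S^1\times S^{\dim Y+3}$, to make the map on $\pi_1$ onto $\Gamma$. This does not change the higher signatures. Now apply Lott's conjecture to the free actions on $S^1\times Y'$ and $S^1\times Y$.
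\end{proof}

\begin{proof}[Proof of Theorem \ref{witt}]
Use the cover classified by $\nu$. Then $\Gamma$ acts freely on $\hM$, we have $\cB=0$, and $\cA_r$ is the middle-perversity intersection complex. Hence $\cP(M)$ has a class in $H_n(X;\bL)$. Its image under $\ell$ is the Goresky--MacPherson $L$-class, as both are computed by the signatures of the fibers of maps to spheres \cite{Wo}. By Proposition \ref{natural}, its assembly is an oriented $S^1$-homotopy invariant. The Novikov Conjecture says that assembly is injective on $H_n(B\Gamma;\bL)$.
\end{proof}

\section{Remarks}

\noindent
1. The Witt components enter the proof of Theorem \ref{main} through \eqref{wittpart}, separately from the rest. If one omits their eta-terms from $\sigma^0_\tau$, then the theorem holds with Assumption F imposed only on the components of codimension $2$ modulo $4$.

\medskip\noindent
2. Suppose that $\Gamma$ acts freely on $\hM$ and the groups $\Gamma_F$ are torsion-free. Then all classes in \eqref{key} come from $H_n(B\Gamma;\bL)$, so the Novikov Conjecture for $\Gamma$ suffices. For groups with torsion, we do not know whether the full Assumption N is necessary in Theorem \ref{main}.

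\medskip\noindent
3. We assume nothing about the assembly map for $C^*_r\Gamma$. This is relevant because a torsion-free group for which the reduced Baum--Connes map is not rationally injective has recently been announced \cite{O}.

\appendix
\section{Analytic and Algebraic Signatures of Manifolds-With-Boundary}\label{app}

We use the notation of Subsection \ref{eta}. Let $V$ be compact, of dimension $v$, and let $P$ be a Lagrangian projection on $Y=\partial V$. Then $P\Omega(Y)\to\Omega(Y)$ is a Poincar\'e pair over $C^*_r\pi$. Its union with $\Omega(V)$ is the complex
\[
\Omega(V,P)=\{\omega\in\Omega(V):\omega|_Y\in P\Omega(Y)\},
\]
with the wedge product pairing. For Example 1, this is the algebraic construction of Weinberger \cite{We} and Leichtnam--L\"uck--Kreck \cite{LLK}. Its agreement with the analytic signature class is described as conjectural in \cite[Introduction]{W1}. We prove the case that we need, using a mapping cone similar to the one in \cite[Appendix A]{L}.

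We first recall the signature, following \cite{KM,HR}. Let $(C,b)$ be a finite-length complex of countably generated Hilbert modules, with bounded adjointable differentials, such that $G=b+b^*$ is Fredholm. A \emph{duality} is a self-adjoint operator $S:C^p\to C^{v-p}$ with $Sb=-b^*S$, which induces an isomorphism on cohomology. Its mapping cone is exact, so $G+tS$ is invertible for $t\ne0$.

Thus $\{G+tS\}_{t\in[-1,1]}$ is a path of Fredholm operators with invertible endpoints. For $v$ even we regard them as self-adjoint operators, and for $v$ odd as operators from $C^{even}$ to $C^{odd}$. The path defines a class $\Sig(C)\in K_v(C^*_r\pi)$. If $C$ is finitely generated, this is Mishchenko's signature. If $S^2=1$, the path is the suspension of the odd operator $G$, so $\Sig(C)=\Ind G$.

The signature is a homotopy invariant. To see this, note that homotopy equivalent complexes become isomorphic after adding contractible complexes with zero duality, and these contribute nothing. The two inner products, and the two chain homotopic dualities, can then be joined by linear paths.

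\begin{proposition}\label{index}
For $\delta>0$, $\Ind(V,R_\delta)=\Sig\,\Omega(V,P)$.
\end{proposition}
\begin{proof}
Let $E$ be the Hilbert module of $L^2$-forms on $V\cup([0,\infty)\times Y)$. Take $\chi$ to equal $1$ on the half-cylinder and to vanish outside of a collar of it. Put
\[
\Theta=(1+\Delta)^{1/2},\quad b=d\,\Theta^{-1},\quad G=b+b^*,\quad
\widehat P=\chi P,\quad\widehat R=i[\widehat P,S]=\chi R .
\]
We write $\equiv$ for equality modulo compact operators. The commutator $[\widehat P,D]$ is bounded and compactly supported. Hence $\widehat P$ commutes with $b$, $b^*$ and $\Theta^{-1}$ modulo compacts, and $G\widehat R+\widehat RG\equiv0$.

\medskip\noindent
{\bf Step 1.} \emph{$\Ind(V,R_\delta)=\Ind(G+\widehat R)$.}

The boundary operator stays invertible along the linear path from $R_\delta$ to $R$. So the left side is the index of $D+\widehat R$, or equivalently of $\Theta^{-1/2}(D+\widehat R)\Theta^{-1/2}$. Join this operator linearly to $G+\widehat R$. Modulo compacts, the square at time $s$ is $G^2+((1-s)\Theta^{-1}+s)^2\widehat R^2$. This increases with $s$, so the path consists of odd Fredholm operators.

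\medskip\noindent
{\bf Step 2.} \emph{An isotropic complex on the cylinder.}

Let $\cE\subset E$ consist of the forms with all derivatives in $L^2$. Let $\cE_+$ be the corresponding space on $[0,\infty)\times Y$. Define $\lambda:(\cE,d)\to(E,b)$ to be $\Theta^{v/2-p}$ in degree $p$. It is a chain map, and it preserves the form $\langle S\,\cdot\,,\cdot\,\rangle$. It is a quasi-isomorphism, because $e^{-\Delta}$ maps $E$ to $\cE$ and is homotopic to the identity on both complexes.

Let $\theta$ be a smooth function which is $0$ for $x\le1/3$ and $1$ for $x\ge2/3$. Put $\theta_i(x)=\theta(x-i)$. Let $J$ be the Hilbert complex with orthonormal bases $\{\theta_i-\theta_{i+1}\}_{i\ge0}$ in degree zero and $\{d\theta_i\}_{i\ge0}$ in degree one. Choose a finite complex $K_0$ of finitely generated projective modules, with a homotopy equivalence $K_0\to P\Omega(Y)$. Put $K=J\otimes K_0$. The wedge product gives a chain map $\iota_0:K\to\cE$, supported in the open half-cylinder. We claim that the maps
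\begin{equation}\label{halfline}
\iota_0:K\to\ker\big(P\cE_+\to P\Omega(Y)\big),\qquad
\iota_0^*S:(1-P)\cE_+\to K^{v-*}
\end{equation}
are quasi-isomorphisms.

The complexes $P\Omega(Y)$ and $(1-P)\Omega(Y)$ are homotopy equivalent to $K_0$ and its dual. The Green's operators of the mapping cones provide homotopies which are adjointable on every Sobolev module. So we may cancel the factor coming from $Y$. What remains is the relative and absolute $L^2$ de Rham theorem for $[0,\infty)$. Explicitly, the first map is split by evaluating at the positive integers and integrating over the unit intervals. The kernel of this splitting is contracted by integrating from $[x]$ to $x$. The second map is split onto in each degree, and its kernel is contracted by taking the primitive $\phi$ with $\int\phi\,d\theta_i=0$ for all $i$. This proves the claim.

Put $\iota=\lambda\iota_0:K\to E$. It is an adjointable chain map, and
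\begin{equation}\label{iota}
\iota^*S\iota=0,\qquad\widehat P\iota\equiv\iota,\qquad\widehat PS\iota\equiv0 .
\end{equation}
The first identity follows from $PP^\vee=0$. For the others, write $\Theta^s\iota_0=\Theta^{s-2l}(1+\Delta)^l\iota_0$ with $l$ a large integer, and commute $\widehat P$ past $\Theta^{s-2l}$.

\medskip\noindent
{\bf Step 3.} \emph{Algebraic surgery on $K$.}

On $C^p=K^{p+1}\oplus E^p\oplus K^{v-p+1}$, define
\[
b_t=\begin{pmatrix}-d_K&0&0\\ t\iota&b&0\\0&-t\iota^*S&d_K^*\end{pmatrix},\quad
S'=\begin{pmatrix}0&0&1\\0&S&0\\1&0&0\end{pmatrix},\quad
P'=\begin{pmatrix}1&0&0\\0&\widehat P&0\\0&0&0\end{pmatrix}.
\]
Then $b_t^2=0$, $S'b_tS'=-b_t^*$ and $[P',b_t]\equiv0$. Put $G_t=b_t+b_t^*$ and $R'=i[P',S']$. These are odd operators which anticommute modulo compacts.

The operator $G_0+R'$ is the direct sum of $G+\widehat R$ and an invertible operator. By \eqref{iota}, $(G_t-G_0)R'^2\equiv G_t-G_0$. So in the Calkin algebra, the left ideal generated by $G_t$ and $R'$ contains $G_0+R'$, and hence contains $1$. It follows that $(G_t+R')^2\equiv G_t^2+R'^2$ is invertible modulo compacts for all $t$. Thus
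\begin{equation}\label{surgery}
\Ind(G+\widehat R)=\Ind(G_1+R').
\end{equation}

\medskip\noindent
{\bf Step 4.} \emph{The result of the surgery.}

Let $\cE_P$ be the kernel of the surjection $\cE\to(1-P)\cE_+$. There are chain maps
\[
\Omega(V,P)\longleftarrow\cone(K\to\cE_P)\longrightarrow(C,b_1),
\]
which send $(\kappa,\omega)$ to $\omega|_V$ and to $(\kappa,\lambda\omega,0)$, respectively. They are quasi-isomorphisms, by the two assertions of \eqref{halfline}. The two forms pull back to the same form on the cone, since the pairing of two elements of $\cE_P$ gets no contribution from the half-cylinder.

Choose a finite complex $\overline C$ of finitely generated projective modules with a quasi-isomorphism to the cone. With the pulled back form, it represents $\Omega(V,P)$. The map $\overline C\to(C,b_1)$ is adjointable, and its mapping cone is exact. An exact complex of Hilbert modules is contractible, so this map is a homotopy equivalence. Hence $G_1$ is Fredholm and $\Ind G_1=\Sig\,\Omega(V,P)$.

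Finally, $(G_1+sR')^2\equiv G_1^2+s^2R'^2$, so $G_1+sR'$ is Fredholm for $s\in[0,1]$. The proposition follows from Step 1 and \eqref{surgery}.
\end{proof}

\end{document}
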